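\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{\bf On the Dynamics of a Viscous Atmosphere under Newtonian Gravity: No Loss of Mass at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
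We study the barotropic Navier--Stokes system in the exterior of a gravitating body in $\RR^3$. Feireisl and Petzeltov\'a showed in 1999 that isentropic finite energy weak solutions tend to a static state. Since the Newtonian potential is bounded, their result allows part of the gas to escape, and it does not identify the limit. We prove that no mass escapes, for every adiabatic exponent $\gamma>3/2$ and all data of finite mass and energy. No symmetry, smallness or moment condition is imposed. If the sub-level sets of the potential are connected, the density therefore converges to the unique static state with the initial mass. The results extend to pressure laws of order $\vr^\alpha$ near vacuum when $\alpha>4/3$, and they fail when $\alpha<4/3$. The proof uses an auxiliary free energy with the confining potential $\log|x|$.
\end{abstract}

\section{Introduction}\label{S1}

A finite mass of viscous gas surrounding a solid body is the simplest model of a planetary atmosphere. The state of the gas is given by its density $\vr(t,x)$ and velocity $\vu(t,x)$, where $x$ ranges over an exterior domain $\Omega\subset\RR^3$. In the barotropic regime they satisfy
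\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)-\mu\Delta\vu-\lambda\nabla\Div\vu=-\vr\nabla\Phi,\label{i2}
\end{gather}
with $\vu=0$ on $\partial\Omega$ and at infinity. The viscosities $\mu>0$ and $\lambda\ge0$ are constant; a nonnegative bulk viscosity corresponds to $\lambda\ge\mu/3$. The model case is
\begin{equation}\label{model}
\Omega=\{|x|>1\},\qquad \Phi(x)=-g/|x|,\qquad p(\vr)=a\vr^\gamma .
\end{equation}
The mass $M=\int_\Omega\vr\,dx$ is conserved, while viscosity dissipates the energy
\[
E=\int_\Omega\Big[\frac12\vr|\vu|^2+P(\vr)+\vr\Phi\Big]dx,\qquad P(z)=z\int_0^z\frac{p(y)}{y^2}\,dy .
\]
One thus expects the density to approach a solution of the static problem
\begin{equation}\label{static}
\nabla p(\vr_s)=-\vr_s\nabla\Phi\quad\text{in }\Omega .
\end{equation}

In bounded domains, stabilization of weak solutions was proved in \cite{FP99,NS00}, and the solutions of \eqref{static} were analysed in \cite{FP98,Er}. Exponential rates have since been obtained in \cite{PS,KPX,SX}. In the whole space there are perturbative results near static states of positive density, see for instance \cite{LZZ,NWZ}.

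For a finite mass of gas in an exterior domain, the basic result is due to Feireisl and Petzeltov\'a \cite{FP99}. For $\gamma>3/2$ and a class of potentials containing \eqref{model}, every finite energy weak solution converges to some solution of \eqref{static} with
\begin{equation}\label{loss}
\int_\Omega\vr_s\,dx\le M .
\end{equation}
There is one static state for each value of the mass, so \eqref{loss} does not determine the limit. Carrillo, Karper and Trivisa \cite{CKT} obtained equality, for a fluid coupled with a cloud of particles, under a confinement hypothesis which requires $\Phi$ to grow at infinity. In their argument the potential energy controls both the tails of the densities and the negative part of the particle entropy. The limits of time shifts then keep their masses and are identified by them.

Newtonian gravity is not confining in this sense and, as far as we know, the question of equality in \eqref{loss} has remained open even for \eqref{model}. The energy inequality does not answer it. Only a finite amount of energy is needed to carry the gas to infinity. Moreover, a cloud spread over distances of order $R$ need only dissipate at the rate $R^{-5}$, which is integrable in time if, say, $R=t^{1/4}$. Bounded potentials cause a similar difficulty for aggregation--diffusion equations, see \cite{Shu}.

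Our purpose is to prove that equality always holds in \eqref{loss}. The argument has the following components.

\begin{itemize}
\item We apply the idea of \cite{CKT} to an entropy and a confining potential which do not appear in the equations. Up to truncations, our free energy is
\begin{equation}\label{free}
\int\vr\log\vr\,dx+K\int\vr\log|x|\,dx,\qquad K\gg1 .
\end{equation}
\item Far from the body, the velocity is essentially the Green matrix of the viscous operator applied to the forces. A {\em weighted positivity} property of this matrix shows that gravity decreases the second integral in \eqref{free}. The scalar prototype is the positivity of the Laplacian with weight $|x|$, used by Lieb \cite{Lieb} in his bound on the ionization of atoms.
\item The pressure may increase the second integral, but it decreases the first. We exploit this through the test functions of Lions and Feireisl \cite{Li,FNP}.
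\item The far field is separated from the atmosphere by a {\em nearly empty shell}. An iteration of De Giorgi type shows that the mass flux through this shell is integrable in time.
\item As a result, \eqref{free} grows at most like $o(\log t)$. Hence escaping gas would have to move more slowly than any power of $t$, and the dissipation of \eqref{free} excludes this.
\end{itemize}

Section \ref{S2} contains the hypotheses and the main results. In Section \ref{S3} we prove that no mass is lost. The limit is identified in Section \ref{S4}.

\section{Finite energy solutions and main results}\label{S2}

We allow the pressure to have different exponents at low and high densities. Throughout, $p\in C[0,\infty)\cap C^1(0,\infty)$, $p'>0$ on $(0,\infty)$, and
\begin{equation}\label{press}
c\,(z^\alpha+z^\gamma)\le p(z)\le C(z^\alpha+z^\gamma),\qquad 1<\alpha\le\gamma,\quad\gamma>3/2 .
\end{equation}
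The isentropic law has $\alpha=\gamma$.

\begin{Definition}
The pair $(\Omega,\Phi)$ satisfies the Newtonian hypotheses {\bf (HN)} if $\Omega\subset\RR^3$ is a Lipschitz domain with compact, possibly empty, complement, $\Phi$ is Lipschitz on $\overline\Omega$ and tends to $0$ at infinity, and there is $g>0$ such that, for large $|x|$, $\Phi$ is of class $C^2$ and
\begin{equation}\label{HN}
\Big|\nabla\Phi(x)-g\frac{x}{|x|^3}\Big|+|\nabla^2\Phi(x)|\le\frac{C}{|x|^3}.
\end{equation}
\end{Definition}

\begin{Remark}
These hypotheses hold for \eqref{model}. More generally, they hold for the gravitational potential of any bounded body of bounded density.
\end{Remark}

We write $D^{1,2}_0(\Omega)$ for the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla\cdot\|_2$. The functions $\vr$ and $\vu$ are extended by zero outside $\Omega$.

\begin{Definition}\label{Dsol}
A pair $(\vr,\vu)$ is a finite energy weak solution if:
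\begin{itemize}
\item $0\le\vr\in C([0,\infty);L^1(\Omega))$ and $\vu\in L^2_{loc}([0,\infty);D^{1,2}_0(\Omega))$;
\item for some $E_0<\infty$ and a.e.\ $t>0$,
\[
E(t)+\int_0^t\!\!\int_\Omega\big(\mu|\nabla\vu|^2+\lambda|\Div\vu|^2\big)\,dx\,d\tau\le E_0;
\]
\item \eqref{i2} holds in distributions on $(0,\infty)\times\Omega$, while \eqref{i1} and
\begin{equation}\label{ren}
\partial_tb(\vr)+\Div(b(\vr)\vu)+\big(\vr b'(\vr)-b(\vr)\big)\Div\vu=0
\end{equation}
hold in distributions on $(0,\infty)\times\RR^3$. Here $b$ is any {\em admissible} function, that is, $b\in C^1[0,\infty)$, $b(0)=0$, and $b$ is constant for large arguments.
\end{itemize}
\end{Definition}

This is the usual class of Lions and Feireisl. For the existence theory we refer to \cite{Li,FNP} and, for unbounded domains, to \cite[Chapter 7]{NS04}. Such solutions conserve mass, and
\begin{equation}\label{bounds}
\vr\in L^\infty(0,\infty;L^1\cap L^\gamma),\quad \vr|\vu|^2\in L^\infty(0,\infty;L^1),\quad \eps(t):=\|\nabla\vu(t)\|_2\in L^2(0,\infty).
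\end{equation}
The energy inequality will be used only through \eqref{bounds}.

\begin{Theorem}[No Loss of Mass]\label{T1}
Assume {\bf (HN)} and \eqref{press} with $\alpha>4/3$. For every $M>0$ there is $R>0$, depending only on $M,\Omega,\Phi,p,\mu,\lambda$, such that every finite energy weak solution of mass $M$ satisfies
\[
\lim_{t\to\infty}\int_{|x|>R}\vr(t,x)\,dx=0 .
\]
\end{Theorem}

The enthalpy $h=P'$ is an increasing bijection of $[0,\infty)$. For $k\in\RR$ we set
\[
\vr^{(k)}=h^{-1}\big([k-\Phi]^+\big),\qquad M_*=\int_\Omega\vr^{(0)}\,dx .
\]

\begin{Theorem}[Large-time Asymptotics]\label{T2}
Assume {\bf (HN)} and \eqref{press}, and let all the sets $\{x\in\Omega:\Phi(x)<k\}$ be connected. Let $(\vr,\vu)$ be a finite energy weak solution of mass $M>0$.
\begin{itemize}
\item[i)] If $\alpha>4/3$, there is a unique $k<0$ with $\int_\Omega\vr^{(k)}dx=M$, and
\[
\vr(t)\to\vr^{(k)}\quad\text{strongly in }L^q(\Omega)\text{ as }t\to\infty,\qquad 1\le q<\gamma .
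\]
In particular, for $p=a\vr^\gamma$ with any $\gamma>3/2$, the limit is
\[
\vr_s=\Big(\frac{\gamma-1}{a\gamma}[k-\Phi]^+\Big)^{\frac1{\gamma-1}},\qquad\int_\Omega\vr_s\,dx=M .
\]
\item[ii)] If $\alpha<4/3$, then $M_*<\infty$ and $\limsup_{t\to\infty}\int_{|x|<R}\vr(t)\,dx\le M_*$ for all $R$. Thus every solution with $M>M_*$ loses mass.
\end{itemize}
\end{Theorem}

\begin{Remark}
Theorem \ref{T1} applies even to gas launched above the escape velocity. This reflects the fact that constant viscosities exert a drag however rarefied the gas becomes. The borderline exponent $\alpha=4/3$ is not treated here.
\end{Remark}

\section{Confinement of the mass}\label{S3}

In this section $\alpha>4/3$. We first reduce Theorem \ref{T1} to one estimate, whose proof occupies the remaining subsections.

{\it Notation.} The constants $c,C$ depend only on $M,\Omega,\Phi,p,\mu,\lambda$. The constants $C_*$ may also depend on the solution and on the parameters $A,K,\eta$ introduced below, but never on time. We write $\nu=\mu+\lambda$ and $\hat x=x/|x|$.

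Fix a smooth concave function $\Theta$ with $\Theta(z)=z$ for $z\le1$ and $\Theta(z)=2$ for $z\ge3$. Given a large radius $A$, let $0\le\chi\le1$ be smooth and radial, with $\chi=0$ for $|x|\le4A$ and $\chi=1$ for $|x|\ge5A$. We set
\begin{gather*}
\sigma=\Theta(\vr),\qquad s=\chi\sigma,\qquad Z(t)=\int p(\vr)s\,dx,\\
S=\{A<|x|<8A\},\qquad S'=\{2A<|x|<7A\}.
\end{gather*}
Note that $Z$ is bounded, that $0\le\vr-\sigma\le\vr1_{\{\vr>1\}}$, and that $\vr^{6/5}\le Cp(\vr)\sigma$ where $\vr>1$.

\begin{Lemma}\label{Lmain}
There are $K\ge5$ and $A\ge1$, depending only on $M,\Omega,\Phi,p,\mu,\lambda$, such that
\begin{equation}\label{flux}
\int_0^\infty\!\!\int_{S'}\vr|\vu|\,dx\,dt<\infty
\end{equation}
and, for all $0\le t_1<t_2$,
\begin{equation}\label{main}
\int_{t_1}^{t_2}\bigg[\int s\Big(K\frac{\vu\cdot x}{|x|^2}-\Div\vu\Big)dx+\frac{Z}{2\nu}+\Big(\int\frac{s}{|x|^3}dx\Big)^2\bigg]dt\le C_* .
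\end{equation}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
For $T>5A$ we truncate \eqref{free} as follows:
\begin{gather*}
H(z)=z\int_1^z\frac{[\Theta(y)-T^{-1}]^+}{y^2}\,dy,\qquad\phi_T(x)=\int_0^{\min(|x|,T)}\frac{\chi(r)}r\,dr,\\
\cL_T(t)=\int\big(\chi H(\vr)+K\vr\phi_T\big)\,dx .
\end{gather*}
The function $H$ is the sum of a linear function and an admissible one. It satisfies
\[
zH'-H=[\Theta-T^{-1}]^+,\qquad-z\min\big([\log(1/z)]^+,\log T\big)\le H(z)\le2z .
\]
As in \cite{CKT,Do}, the confining potential controls the negative part of the entropy. Indeed, $z\log(1/z)\le4z\log|x|+|x|^{-4}$, and $\log\min(|x|,T)\le\phi_T+\log(5A)$. Since $K\ge5$,
\begin{equation}\label{coerc}
\int\vr\phi_T\,dx-C_*\le\cL_T\le2M+K\int\vr\phi_T\,dx .
\end{equation}
By \eqref{i1} and \eqref{ren},
\begin{align*}
\frac{d\cL_T}{dt}={}&\int s\Big(K\frac{\vu\cdot x}{|x|^2}-\Div\vu\Big)dx+\int H(\vr)\vu\cdot\nabla\chi\,dx+K\int\chi(\vr-\sigma)\frac{\vu\cdot x}{|x|^2}dx\\
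&+\int\chi\min(\sigma,T^{-1})\Div\vu\,dx-K\int_{|x|>T}\vr\frac{\vu\cdot x}{|x|^2}dx .
\end{align*}
The second term is at most $C_*\log T\int_{S'}\vr|\vu|$. By Sobolev's inequality, the third is at most $C_*\eps Z^{5/6}\le Z/(4\nu)+C_*\eps^2$. The last two are at most $C_*T^{-1/2}\eps$, whose integral over $(0,T)$ is bounded. Thus \eqref{main} and \eqref{coerc} give, for $t_0\le t\le T$,
\begin{multline*}
\int\vr(t)\phi_T\,dx+\int_{t_0}^t\bigg[\frac Z{4\nu}+\Big(\int\frac s{|x|^3}dx\Big)^2\bigg]d\tau\\
\le C_*+K\int\vr(t_0)\phi_T\,dx+C_*\log T\int_{t_0}^\infty\!\!\int_{S'}\vr|\vu|\,dx\,d\tau .
\end{multline*}
For fixed $t_0$, dominated convergence shows that $\int\vr(t_0)\phi_T=o(\log T)$. Divide by $\log T$, let $T\to\infty$, and then let $t_0\to\infty$ using \eqref{flux}. We obtain
\[
\sup_{T/2\le t\le T}\int\vr(t)\phi_T\,dx+\int_{T/2}^T\bigg[Z+\Big(\int\frac s{|x|^3}dx\Big)^2\bigg]dt=o(\log T).
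\]
For large $T$, choose $t_T\in[T/2,T]$ at which the bracket is at most $T^{-1}\log T$. At that time,
\begin{align*}
\int\chi\vr\,dx&\le\int\chi(\vr-\sigma)\,dx+\int_{|x|\le T^{1/7}}s\,dx+\int_{|x|>T^{1/7}}\vr\,dx\\
&\le CZ+T^{3/7}\int\frac s{|x|^3}dx+\frac{\int\vr\phi_T\,dx}{\frac17\log T-\log(5A)},
\end{align*}
and the right-hand side tends to $0$ as $T\to\infty$. On the other hand, $\int\chi\vr(t)\,dx$ has a limit as $t\to\infty$, by \eqref{i1} and \eqref{flux}. This limit must be zero, which proves the theorem with $R=5A$.
\end{proof}

\subsection{Test functions for the momentum equation}

We introduce
\begin{gather*}
\cB(\vu,\vw)=\int\big(\mu\nabla\vu:\nabla\vw+\lambda\Div\vu\Div\vw\big)dx,\\
\cR[\vw]=\int\big(p(\vr)\Div\vw-\vr\nabla\Phi\cdot\vw\big)dx-\cB(\vu,\vw).
\end{gather*}
The Oseen tensor and the Green matrix of $-\mu\Delta-\lambda\nabla\Div$ in $\RR^3$ are
\begin{equation}\label{green}
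\OO(z)=\frac1{8\pi}\Big(\frac{\mathbb I}{|z|}+\frac{z\otimes z}{|z|^3}\Big),\qquad
\GG(z)=\frac{\mathbb I}{4\pi\nu|z|}+\Big(\frac1\mu-\frac1\nu\Big)\OO(z).
\end{equation}
Convolution with $\OO$ produces divergence-free fields. We shall often use the elementary bound
\begin{equation}\label{riesz}
\int\frac{|f(y)|}{|x-y|^2}\,dy\le C\|f\|_1^{1/3}\|f\|_\infty^{2/3}.
\end{equation}
The next lemma says that inertia is negligible for all our test functions.

\begin{Lemma}\label{Ltest}
Let $\xi$ and $\omega$ be $C^1$ functions in $W^{1,\infty}(\RR^3)$ supported in $\Omega$, with $\nabla\xi$ compactly supported, and let $b$ be admissible. Let $\vv$ be one of the fields
\[
\nabla\Delta^{-1}[\omega b(\vr)],\qquad\OO*[\omega b(\vr)],\qquad\GG*[\omega b(\vr)],
\]
where $\omega$ is vector valued in the last two cases. Then, for $\zeta\in C_c^\infty(0,\infty)$,
\begin{equation}\label{test}
\Big|\int\zeta\,\cR[\xi\vv]\,dt\Big|\le C_*\Lambda\int\big(|\zeta'|\min(\eps,1)+|\zeta|\eps^2\big)dt,
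\end{equation}
where
\[
\Lambda=\|\xi\|_{W^{1,\infty}}\|\omega\|_{W^{1,\infty}}\sup_t\big\||b(\vr)|+\vr|b'(\vr)|\big\|_{L^1\cap L^\infty(\operatorname{supp}\omega)} .
\]
In particular, $\int_{t_1}^{t_2}\cR[\xi\vv]\,dt$ is bounded uniformly in $t_1,t_2$. Estimate \eqref{test} also holds with $\xi\vv$ replaced by a smooth time-independent field $\vw\in D^{1,2}_0\cap W^{1,\infty}$ supported in $\Omega$, and $\Lambda=\|\vw\|_{W^{1,\infty}}$.
\end{Lemma}

\begin{proof}
By homogeneity, we may assume that each factor of $\Lambda$ equals $1$. By \eqref{ren},
\[
\partial_t(\omega b)=-\Div(\omega b\,\vu)+r,\qquad r=b\,\vu\cdot\nabla\omega+\omega(b-\vr b')\Div\vu,
\]
and $\|\omega b\,\vu\|_{L^2\cap L^6}+\|r\|_{L^{6/5}\cap L^2}\le C\eps$. The Calder\'on--Zygmund and Hardy--Littlewood--Sobolev inequalities give
\[
\|\vv\|_{L^6\cap L^\infty}+\|\Div\vv\|_\infty\le C,\qquad\|\nabla\vv\|_q\le C_q\quad(2\le q<\infty),\qquad\|\partial_t\vv\|_6\le C\eps .
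\]
Testing \eqref{i2} with $\zeta\vw$, where $\vw=\xi\vv$, yields
\[
\int\zeta\,\cR[\vw]\,dt=-\iint\big(\zeta'\vr\vu\cdot\vw+\zeta\vr\vu\cdot\partial_t\vw+\zeta\vr\vu\otimes\vu:\nabla\vw\big)dx\,dt .
\]
By \eqref{bounds} and $\gamma>3/2$, we have $\|\vr\vu\|_1\le C_*\min(\eps,1)$, $\|\vr\vu\|_{6/5}\le C_*\eps$, and $\|\vr|\vu|^2\|_{L^1\cap L^{q_0}}\le C_*\eps^2$ for some $q_0>1$. This proves \eqref{test}.

The same bounds justify the use of $\zeta\vw$, by mollification and a cut-off at infinity. In the pressure term one uses dominated convergence, since $\Div\vw$ is bounded. The time-independent case is identical, and the uniform bound follows by letting $\zeta\to1_{(t_1,t_2)}$.
\end{proof}

\subsection{A nearly empty shell}

Set $\theta(t)=\int_S\vr\,dx$ and $\Pi(t)=\int_Sp(\vr)\,dx$. A static atmosphere reaching the radius $A$ has density at least of order $\vr_A=A^{-1/(\alpha-1)}$ on a set of volume of order $A^3$. Since $\alpha>4/3$,
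\[
m_A:=A^3\vr_A\to\infty\quad\text{as }A\to\infty ,
\]
so the mass $M$ is too small to fill a distant shell. We need a quantitative form of this observation.

\begin{Lemma}\label{Lshell}
There is $A_0$, depending only on $M,\Omega,\Phi,p$, such that for $A\ge A_0$ we have $\theta(t)\to0$ as $t\to\infty$, and $\theta^2+\theta\Pi\in L^1(0,\infty)$.
\end{Lemma}

\begin{proof}
Let $\eps_n=\|\eps\|_{L^2(n-3,n+4)}$, so that $\sum\eps_n^2<\infty$. Consider $n$ so large that $\eps_n\le1$. For $0\le\tau\le2$ put
\begin{gather*}
U_\tau=\{(1-\tau/4)A<|x|<(8+\tau)A\},\qquad J_\tau=(n-\tau,n+1+\tau),\\
X_1(\tau)=\frac1{m_A}\sup_{J_\tau}\int_{U_\tau}\vr\,dx,\qquad X_2(\tau)=\frac A{m_A}\int_{J_\tau}\!\int_{U_\tau}p\,dx\,dt,\qquad X=X_1+X_2 .
\end{gather*}
It suffices to prove that $X(0)\le C_*\eps_n$ for large $n$. We take $A$ so large that $\nabla\Phi\cdot\hat x\ge c|x|^{-2}$ and $|\nabla\Phi|\le C|x|^{-2}$ for $|x|\ge A/4$.

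1. Apply Lemma \ref{Ltest} to $\vw=\beta(|x|)x/|x|^3$. Here $\beta$ is nondecreasing, $\beta=0$ on $[0,A/4]$, $\beta=1$ on $[11A,\infty)$, and $\beta'\ge c/A$ on $[A/2,10A]$. Since $\Div\vw=\beta'|x|^{-2}\ge0$ and $\int\vr|\nabla\Phi||\vw|\le CMA^{-4}$, we obtain
\begin{equation}\label{start}
X(2)\le CM/m_A+C_*\eps_n .
\end{equation}
Thus $X(2)$ is as small as we wish if first $A$ and then $n$ is large. In particular, we may assume $X(2)\le1$.

2. Let $\tau<\tau'$ and $d=\tau'-\tau$. Take standard cut-offs $\psi\in C_c^\infty(U_{\tau'})$ and $\zeta\in C_c^\infty(J_{\tau'})$, equal to $1$ on $U_\tau$ and $J_\tau$. Lemma \ref{Ltest} with $\vw=\psi\hat x$ gives
\[
\iint\zeta\psi\vr\le Cd^{-1}m_AX_2(\tau')+C_*d^{-2}\eps_n .
\]
Since $|\frac d{dt}\int\psi\vr|\le C_*d^{-1}\eps$, it follows that
\begin{equation}\label{X1}
X_1(\tau)\le Cd^{-1}X_2(\tau')+C_*d^{-2}\eps_n .
\end{equation}

3. For $0<k\le1$, let $b(z)=\Theta(z/(k\vr_A))$ and $\vv=\nabla\Delta^{-1}[\psi b(\vr)]$. Both $b$ and $zb'$ lie in $[0,2]$. By \eqref{riesz}, $|\vv|\le CA(X(\tau')/k)^{1/3}$ for $t\in J_{\tau'}$. Lemma \ref{Ltest} with $\xi=\omega=\psi$ gives
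\begin{align*}
\iint\zeta\psi^2p\,b(\vr)&\le\iint\zeta\big(p|\nabla\psi|+\psi\vr|\nabla\Phi|\big)|\vv|+C_*d^{-3}\eps_n\\
&\le Cd^{-1}\frac{m_A}A\,k^{-1/3}X(\tau')^{4/3}+C_*d^{-3}\eps_n,
\end{align*}
with constants independent of $k$. Where $\vr\ge k\vr_A$ we have $b(\vr)\ge1$. Elsewhere $p\le Ck^{\alpha-1}\vr/A$. We may assume $X(\tau')>0$ and choose $k=X(\tau')^{1/2}$. With $\delta=\min(\frac{\alpha-1}2,\frac16)$, we find
\begin{equation}\label{X2}
X_2(\tau)\le Cd^{-1}X(\tau')^{1+\delta}+C_*d^{-3}\eps_n .
\end{equation}

4. Combining \eqref{X1} and \eqref{X2} through the midpoint of $(\tau,\tau')$, we get
\begin{equation}\label{DG}
X(\tau)\le C(\tau'-\tau)^{-4}\big(X(\tau')^{1+\delta}+C_*\eps_n\big).
\end{equation}
Suppose that $X(1)^{1+\delta}>C_*\eps_n$, with the constant of \eqref{DG}. Since $X$ is nondecreasing, the numbers $x_j=X(1+2^{-j})$ then satisfy $x_{j+1}\le C16^jx_j^{1+\delta}$. Hence $x_j\to0$, provided $x_0$ is below a threshold depending only on $C$ and $\delta$. By \eqref{start}, this is the case for $A\ge A_0$ and $n$ large. Then $X(1)=0$, a contradiction. Therefore $X(1)^{1+\delta}\le C_*\eps_n$, and \eqref{DG} with $\tau=0$, $\tau'=1$ completes the proof.
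\end{proof}

\begin{Lemma}\label{Lquad}
For $A\ge A_0$, the function
\[
I(t)=\int_{S'}\!\int_{S'}\frac{\vr(x)\sigma(y)}{|x-y|}\,dx\,dy+\int_{S'\cap\{\vr>1\}}p\,dx
\]
belongs to $L^1(0,\infty)$, and \eqref{flux} holds.
\end{Lemma}

\begin{proof}
Choose cut-offs $\psi,\tilde\psi\in C_c^\infty(S)$ with $\psi=1$ on $S'$ and $\tilde\psi=1$ near $\operatorname{supp}\psi$.

1. Let $\vv=\OO*[\psi\sigma\nabla\Phi]$ and
\[
Q=\iint\frac{(\tilde\psi\vr)(x)(\psi\sigma)(y)}{|x-y|}\,dx\,dy .
\]
Then $\Div\vv=0$, and $|\vv|\le C_*\theta$ on $\operatorname{supp}\nabla\tilde\psi$. Since $0\le\psi\sigma\le\tilde\psi\vr$, we also have $\|\nabla(\tilde\psi\vv)\|_2\le C_*\|\psi\sigma\nabla\Phi\|_{\dot H^{-1}}\le C_*Q^{1/2}$. On $S$, the field $\nabla\Phi$ is Lipschitz and bounded away from zero, and
\[
\nabla\Phi(x)\cdot\OO(x-y)\nabla\Phi(y)\ge\frac{|\nabla\Phi(x)|^2}{8\pi|x-y|}-C_* .
\]
Consequently,
\[
C_*^{-1}Q\le C_*\big(\theta^2+\theta\Pi+\eps Q^{1/2}\big)-\cR[\tilde\psi\vv].
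\]
Lemmas \ref{Ltest} and \ref{Lshell} show that $Q\in L^1(0,\infty)$.

2. Let $b_0$ be admissible, with $0\le b_0\le1$, $b_0=0$ on $[0,\frac12]$ and $b_0=1$ on $[1,\infty)$. Then $b_0(\vr)\le2\sigma$. Now set $\vv=\nabla\Delta^{-1}[\psi^2b_0(\vr)]$ and $Y=\int\psi^2p\,b_0(\vr)$. We have $\int\psi^2b_0(\vr)+\int\psi^2(\vr-\sigma)\le CY$, and hence
\[
Y\le\cR[\tilde\psi\vv]+C_*\big(\theta\Pi+\eps Y^{1/2}\big)+C_*\iint\frac{(\tilde\psi\vr)(x)\,(\psi^2b_0(\vr))(y)}{|x-y|^2}\,dx\,dy .
\]
In the double integral, split $\vr(x)=\sigma(x)+(\vr-\sigma)(x)$. By \eqref{riesz}, the first part is at most $C\theta^{1/3}Y$. In the second part we use
\[
\psi(y)^2\le\psi(x)^2+C_*\psi(y)|x-y|,\qquad y\in S,
\]
and obtain the bound $C\theta^{1/3}Y+C_*Q$. Since $Y$ is bounded and $\theta\to0$, we conclude that $Y\in L^1(0,\infty)$. Thus $I\le Q+Y$ is integrable.

3. Finally, $I$ is bounded, so
\[
\int_{S'}\vr|\vu|\le C\eps\big(\|\sigma1_{S'}\|_{\dot H^{-1}}+\|\vr-\sigma\|_{L^{6/5}(S')}\big)\le C\eps\big(I^{1/2}+I^{5/6}\big)\le C_*(\eps^2+I).\qedhere
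\]
\end{proof}

\subsection{Weighted positivity of the Green matrix}

The strength of gravity in the far field is measured by
\begin{gather*}
F(x)=\frac{s(x)}{|x|^2},\qquad\vf=\int F\hat x\,dx,\\
\cW=\iint F(x)F(y)\frac{\min(|x|,|y|)}{|x-y|}\,dx\,dy,\qquad\cD=\cW+|\vf|^2 .
\end{gather*}
The kernel of $\cW$ is at least $1/4$ when $x$ and $y$ lie in the same dyadic shell. Thus the integral of $F$ over each such shell is at most $2\cW^{1/2}$, and
\begin{equation}\label{dyadic}
\int F|x|^{-\kappa}dx\le C_\kappa A^{-\kappa}\cW^{1/2},\qquad\kappa>0 .
\end{equation}

\begin{Lemma}\label{Lpos}
We have
\[
\iint F(x)F(y)\,\hat x\cdot\GG(x-y)y\,dx\,dy\ge\frac{\cD}{24\pi\nu}.
\]
\end{Lemma}

\begin{proof}
By symmetry and \eqref{green}, the left-hand side equals
\[
\iint F(x)F(y)\Big[\frac{k_1(x,y)}{8\pi\nu}+\Big(\frac1\mu-\frac1\nu\Big)\frac{k_2(x,y)}{16\pi}\Big]dx\,dy,
\]
where
\[
k_1=(|x|+|y|)\frac{\hat x\cdot\hat y}{|x-y|},\qquad k_2=8\pi(|x|+|y|)\,\hat x\cdot\OO(x-y)\hat y .
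\]
Put $r=\max(|x|,|y|)$, $r'=\min(|x|,|y|)$, $\tau=\log(|x|/|y|)$ and $q=r'/r=e^{-|\tau|}$. Let $P_l=P_l(\hat x\cdot\hat y)$ be the Legendre polynomials.

Consider a kernel bounded by $C(|x|+|y|)/|x-y|$ and equal to $\sum_la_l(\tau)P_l$ for $\tau\ne0$. If each $a_l$ is a positive definite function on $\RR$, then the quadratic form of this kernel is nonnegative at $F$. Indeed, the addition theorem gives nonnegativity on finite sums of radial functions times spherical harmonics. The form is continuous on $L^2$ of any shell, so the claim follows by density and dominated convergence.

For $q<1$ we have the classical expansions
\[
\frac1{|x-y|}=\frac1r\sum_{l\ge0}q^lP_l,\qquad|x-y|=r\sum_{l\ge0}\Big(\frac{q^{l+2}}{2l+3}-\frac{q^l}{2l-1}\Big)P_l .
\]
The recurrence $(2l+1)(\hat x\cdot\hat y)P_l=(l+1)P_{l+1}+lP_{l-1}$ gives
\[
k_1=(1+q)\sum_{l\ge0}\Big(\frac l{2l-1}q^{l-1}+\frac{l+1}{2l+3}q^{l+1}\Big)P_l .
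\]
Each $q^j$ with $j\ge0$ is positive definite: for $j\ge1$ its Fourier transform is $2j/(j^2+k^2)$. Since $\frac{l+1}{2l+3}\ge\frac13$, the kernel
\[
k_1-P_1-\frac13\sum_{l\ge0}q^{l+1}P_l=k_1-\hat x\cdot\hat y-\frac{r'}{3|x-y|}
\]
is a combination of the $q^jP_l$ with nonnegative coefficients. Hence $\iint FFk_1\ge|\vf|^2+\cW/3$.

Next, $8\pi\OO(z)=2\mathbb I/|z|-\nabla^2|z|$. Therefore $k_2=2k_1+(r+r')\partial_r\partial_{r'}|x-y|$, that is,
\[
k_2=\sum_{l\ge1}l(l+1)\Big(\frac{q^{l-1}+q^l}{2l-1}-\frac{q^{l+1}+q^{l+2}}{2l+3}\Big)P_l .
\]
The Fourier transform of the $l$-th bracket is, as a measure, at least
\[
\frac2{l^2+k^2}-\frac2{(l+1)^2+k^2}>0 .
\]
Thus $\iint FFk_2\ge0$. Since $\nu\ge\mu$, the lemma follows.
\end{proof}

\subsection{The far field: proof of Lemma \ref{Lmain}}

Let $A\ge A_0$, so that \eqref{flux} holds by Lemma \ref{Lquad}. Define
\[
\vv_1=-\nu^{-1}\nabla\Delta^{-1}s,\qquad\vv_2=\GG*[Fx],\qquad\vv=\vv_1+K\vv_2 .
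\]
The first term in \eqref{main} is exactly $\cB(\vu,\vv)$. Let $0\le\xi\le1$ be smooth, with $\xi=0$ for $|x|\le2A$ and $\xi=1$ for $|x|\ge3A$. Then
\begin{equation}\label{split}
\begin{split}
\cB(\vu,\vv)+\cR[\xi\vv]={}&\Big[\cB(\vu,(1-\xi)\vv)+\int p\nabla\xi\cdot\vv\Big]\\
&+\int\xi p\Div\vv-\int\xi\vr\nabla\Phi\cdot\vv=:I_1+I_2+I_3 .
\end{split}
\end{equation}
Put
\[
N=|\vf|+\int\frac F{|y|}\,dy,\qquad\mathcal E=(\eps+\theta)N+I .
\]
The function $N$ is bounded, and $N\le C\cD^{1/2}$ by \eqref{dyadic}. Since $p\le C\vr$ where $\vr\le1$, we have
\begin{equation}\label{nearp}
N\int_{S'}p\,dx+\int_{S'}\!\int_{S'}\frac{p(\vr(x))\sigma(y)}{|x-y|}\,dx\,dy\le C_*\mathcal E .
\end{equation}
Moreover, $\GG(y)y=\hat y/(4\pi\mu)$ and $|\GG(x-y)-\GG(y)||y|\le C|x|/|x-y|$. Therefore
\begin{equation}\label{v2}
|\vv_2(x)|\le C|\vf|+C\int\frac{|x|F(y)}{|x-y|}\,dy .
\end{equation}
We shall also use the expansion
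\begin{equation}\label{taylor}
\frac{x-y}{|x-y|^3}=-\frac y{|y|^3}+O\Big(\frac{|x|}{|y|^3}\Big),\qquad|x|\le\tfrac34|y| .
\end{equation}

\subsubsection{The cut-off term}

Recall that $s=0$ for $|y|\le4A$. By \eqref{v2}, \eqref{taylor} and differentiation of the kernels, $|\vv|+|\nabla\vv|\le C_*N$ for $|x|\le3A$. In view of \eqref{nearp},
\begin{equation}\label{I1}
|I_1|\le C_*\mathcal E .
\end{equation}

\subsubsection{The pressure term}

Since $\Div\vv_1=-s/\nu$,
\[
I_2\le-\frac Z\nu+CK\iint\frac{\xi(x)p(\vr(x))\,\chi(y)\sigma(y)}{|y||x-y|^2}\,dx\,dy .
\]
We fix $0<\eta\le1/8$ and split the double integral.

Consider first the pairs with $|x-y|\le\eta|y|$. For them,
\[
\chi(y)\le\min(\chi(x),\chi(y))+C_*|x-y|1_{S'}(x)1_{S'}(y).
\]
Both $p$ and $\sigma$ are nondecreasing functions of $\vr$, so
\[
\min(\chi(x),\chi(y))\,p(\vr(x))\sigma(y)\le(ps)(x)+(ps)(y).
\]
On this set of pairs, the kernel $|y|^{-1}|x-y|^{-2}$ has integral at most $C\eta$ in either variable. By \eqref{nearp}, these pairs contribute at most $C\eta Z+C_*\mathcal E$.

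The other pairs satisfy $|x-y|\ge\frac\eta2\max(|x|,|y|)$. They contribute at most $4\eta^{-2}\int\xi pJ$, where
\[
J(x)=\int\frac{s(y)\,dy}{|y|\max(|x|,|y|)^2}\le\min(N,MA^{-3}).
\]
By \eqref{nearp}, $\int(\xi-\chi)pJ\le C_*\mathcal E$. Assume that $MA^{-3}\le\eta^3$, and set $\alpha_0=\min(\alpha,2)$ and $\kappa=(3\alpha_0-4)/2>0$. Where $\sigma<\eta^{-3}J$, we have $\vr=\sigma<1$ and so $p\le C\sigma^{\alpha_0}$. Hence, everywhere,
\[
\chi pJ\le\eta^3ps+C_\eta\,sJ^{\alpha_0},
\]
where $C_\eta$ is independent of $A$ and of the solution. Jensen's inequality and \eqref{dyadic} give
\[
\int sJ^{\alpha_0}dx\le C\iint F(x)F(y)\frac{|x|^2|y|^{2-\alpha_0}}{\max(|x|,|y|)^{2\alpha_0}}\le C\Big(\int F|x|^{-\kappa}dx\Big)^2\le CA^{-2\kappa}\cW .
\]
Altogether,
\begin{equation}\label{I2}
I_2\le-\Big(\frac1\nu-CK\eta\Big)Z+C_\eta KA^{-2\kappa}\cD+C_*\mathcal E .
\end{equation}

\subsubsection{The gravity term}

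We write $\xi\vr=s+(\xi-\chi)\sigma+\xi(\vr-\sigma)$ and begin with $s$. By \eqref{HN}, Lemma \ref{Lpos}, \eqref{v2} and \eqref{dyadic},
\[
\int s\nabla\Phi\cdot\vv_2\ge\frac{g\,\cD}{24\pi\nu}-C|\vf|\int\frac F{|x|}-C\iint\frac{F(x)F(y)}{|x-y|}\ge\Big(\frac g{24\pi\nu}-\frac CA\Big)\cD .
\]
For $\vv_1$, symmetrization gives
\[
-\int s\nabla\Phi\cdot\vv_1=\frac1{8\pi\nu}\iint s(x)s(y)k_3(x,y),\qquad k_3=\big(\nabla\Phi(x)-\nabla\Phi(y)\big)\cdot\frac{x-y}{|x-y|^3}.
\]
We claim that, for $4A\le|x|\le|y|$,
\[
\big|k_3+g^{-1}\nabla\Phi(x)\cdot\nabla\Phi(y)\big|\le\frac C{|x|^2|y|^2}\,\frac{|x|}{|x-y|}.
\]
If $|x|\ge|y|/2$, each term on the left satisfies this bound by \eqref{HN}. If $|x|<|y|/2$, then \eqref{taylor} and \eqref{HN} give
\[
\frac{x-y}{|x-y|^3}=-g^{-1}\nabla\Phi(y)+O(|x||y|^{-3}),
\]
and the claim follows again. Thus
\[
\iint s(x)s(y)k_3\le C\cW-g^{-1}\Big|\int s\nabla\Phi\Big|^2\le C\cW .
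\]

Next, $(\xi-\chi)\sigma$ is supported in $\{2A\le|x|\le5A\}$. By \eqref{v2}, its pairing with $\nabla\Phi\cdot\vv_2$ is bounded by $C_*\mathcal E$. By \eqref{taylor}, the part of $\vv_1$ generated in $\{|y|\ge7A\}$ is bounded by $C_*N$ on this support, so it contributes at most $C_*\theta N$. The rest of $\vv_1$ contributes a constant multiple of
\[
\int_{S'}\!\int_{S'}\sigma(x)\sigma(y)\,\Gamma(x,y)\cdot\frac{x-y}{|x-y|^3}\,dx\,dy,\qquad\Gamma(x,y)=(\xi-\chi)(x)\chi(y)\nabla\Phi(x).
\]
Since $|\Gamma(x,y)-\Gamma(y,x)|\le C_*|x-y|$, symmetrization bounds this by $C_*I$.

Finally, $\|\vv\|_\infty\le CK$ and $\int\xi(\vr-\sigma)\le C(Z+I)$. So $\xi(\vr-\sigma)$ contributes at most $CKA^{-2}(Z+I)$. We have shown that
\begin{equation}\label{I3}
I_3\le-\Big(\frac{Kg}{24\pi\nu}-\frac{CK}A-C\Big)\cD+CKA^{-2}Z+C_*\mathcal E .
\end{equation}

\subsubsection{Choice of the constants}

We choose first $K\ge5$ large, then $\eta$ small, and then $A\ge A_0$ large. None of these choices involves $C_*$. From \eqref{split} and \eqref{I1}--\eqref{I3} we obtain
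\[
\cB(\vu,\vv)+\cR[\xi\vv]\le-\frac Z{2\nu}-2\cD+C_*\mathcal E\le-\frac Z{2\nu}-\cD+C_*(\eps^2+\theta^2+I).
\]
The last term is integrable on $(0,\infty)$ by \eqref{bounds} and Lemmas \ref{Lshell} and \ref{Lquad}. The time integrals of $\cR[\xi\vv]$ are bounded by Lemma \ref{Ltest}. For $A$ large, \eqref{dyadic} gives $(\int s|x|^{-3})^2\le\cD$. This proves \eqref{main}.\qed

\section{Large-time Asymptotics}\label{S4}

We now pass to the limit in time shifts of the solution. The next lemma holds for every $\alpha>1$. It is the compactness argument of \cite{FP99}, also used in \cite{CKT}; we include a proof because our pressure law is more general.

\begin{Lemma}\label{Lshift}
Every sequence $t_n\to\infty$ has a subsequence along which $\vr(t_n)$ converges, in $L^1$ of each bounded subset of $\Omega$, to a solution $\vr_s\in L^1\cap L^\gamma$ of \eqref{static}.
\end{Lemma}

\begin{proof}
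Let $\vr_n(t)=\vr(t_n+t)$ for $0\le t\le1$, and $p_n=p(\vr_n)$. Along a subsequence, $\vr(t_n)$ generates a Young measure $(\mathfrak m_x)$. We write $\overline b(x)=\int b\,d\mathfrak m_x$ and $\vr_s(x)=\int z\,d\mathfrak m_x(z)$. Since $\|\eps\|_{L^2(t_n,t_n+1)}\to0$, equation \eqref{ren} shows that $b(\vr_n(t))\rightharpoonup\overline b$, uniformly in $t\in[0,1]$, for every admissible $b$.

Let $0\le\zeta\in C_c^\infty(0,1)$ and $\psi\in C_c^\infty(\Omega)$. By Lemma \ref{Ltest},
\begin{equation}\label{evf}
\iint\zeta\psi^2p_nb(\vr_n)=\iint\zeta\big(\psi\vr_n\nabla\Phi-p_n\nabla\psi\big)\cdot\nabla\Delta^{-1}[\psi b(\vr_n)]+o(1).
\end{equation}
Take $b=b_0(\cdot/j)$, with $b_0$ as in Lemma \ref{Lquad}. By \eqref{riesz},
\[
\limsup_{n\to\infty}\iint_{\{\vr_n>j\}}\zeta\psi^2p_n=O(j^{-1/3}).
\]
Thus $\zeta p_n$ is locally equi-integrable and converges weakly in $L^1_{loc}$ to $\zeta\overline p$. Passing to the limit in \eqref{i2} gives $\nabla\overline p=-\vr_s\nabla\Phi$.

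For any admissible $b$, the fields $\nabla\Delta^{-1}[\psi b(\vr_n)]$ converge uniformly on $[0,1]\times\operatorname{supp}\psi$. We pass to the limit in \eqref{evf} and compare with the equation for $\overline p$ tested with $\psi\nabla\Delta^{-1}[\psi\overline b]$. This yields $\overline{pb}=\overline p\,\overline b$, that is,
\[
\iint\big(p(z)-p(z')\big)\big(b(z)-b(z')\big)\,d\mathfrak m_x(z)\,d\mathfrak m_x(z')=0\quad\text{for a.e. }x .
\]
Take $b=\Theta(\cdot/j)$ for all $j\in\mathbb N$. Since $p$ is strictly increasing, $\mathfrak m_x$ is a Dirac mass. Hence $\overline p=p(\vr_s)$, and $\vr(t_n)\to\vr_s$ locally in measure. The bound in $L^\gamma$ gives the stated convergence.
\end{proof}

The description of the static states is known, see \cite{FP98}. We recall the short argument.

\begin{Lemma}\label{Lstatic}
If the sub-level sets of $\Phi$ are connected, every nonnegative solution $\vr_s\in L^1\cap L^\gamma$ of \eqref{static} equals $\vr^{(k)}$ for some $k\le0$.
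\end{Lemma}

\begin{proof}
Repeated use of Sobolev's embedding in \eqref{static} shows that $p(\vr_s)$ is locally Lipschitz, so $\vr_s$ is continuous. On a component $U$ of $\{\vr_s>0\}$, the function $h(\vr_s)+\Phi$ equals a constant $k$. Then $U$ is open and relatively closed in $\{\Phi<k\}$, so the two sets coincide. Sub-level sets are nested, so there is at most one component and $\vr_s=\vr^{(k)}$. Since $\Phi\to0$ at infinity, integrability forces $k\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $k<0$, the mass of $\vr^{(k)}$ is finite and continuous in $k$. It vanishes for $k\le\inf\Phi$, increases strictly afterwards, and tends to $M_*$ as $k\uparrow0$. By \eqref{press} and \eqref{HN}, $\vr^{(0)}$ is comparable to $|x|^{-1/(\alpha-1)}$ at infinity. Hence $M_*<\infty$ if and only if $\alpha<4/3$.

If $\alpha>4/3$, there is thus exactly one $k<0$ for which $\vr^{(k)}$ has mass $M$. By Theorem \ref{T1}, the convergence in Lemma \ref{Lshift} takes place in $L^1(\Omega)$, so each limit has mass $M$. By Lemma \ref{Lstatic}, each limit equals $\vr^{(k)}$. Therefore the whole trajectory converges in $L^1(\Omega)$, and in $L^q(\Omega)$ for $q<\gamma$ by interpolation.

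If $\alpha<4/3$, each limit in Lemma \ref{Lshift} has mass at most $M_*$ by Lemma \ref{Lstatic}. This proves ii).
\end{proof}

\end{document}
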